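# A one-page proof of Sokal's conjecture on the zeros of the independence polynomial

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peters and Regts proved that the independence polynomials of graphs of maximum degree at most $\Delta$ have no zeros in a common complex neighbourhood of $[0,\lambda_c)$, where $\lambda_c=(\Delta-1)^{\Delta-1}/(\Delta-2)^\Delta$. We give a self-contained proof that uses only the deletion recurrence, the AM–GM inequality and the geometric series. It covers the multivariate theorem and gives an explicit neighbourhood.

## 1. Introduction

For a finite simple graph $G=(V,E)$ and $z\in\mathbb C^V$, let

$$
Z_G(z)=\sum_{I\subseteq V\text{ independent}}\ \prod_{v\in I}z_v .
$$

For a single complex number $z$, the notation $Z_G(z)$ means that every $z_v$ equals $z$. Throughout, $\Delta\ge3$ is an integer and

$$
d=\Delta-1,\qquad \lambda_c=\frac{d^d}{(d-1)^{d+1}} .
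$$

The following theorem was conjectured by Sokal [1] and proved by Peters and Regts [2, Theorem 1.1].

**Theorem 1.** *There is a domain $D_\Delta\subseteq\mathbb C$ containing $[0,\lambda_c)$ such that $Z_G(z)\neq0$ for all $z\in D_\Delta$ and all graphs $G$ of maximum degree at most $\Delta$.*

They also showed that $\lambda_c$ is optimal, which we neither use nor reprove. We prove the following explicit form of their stronger, multivariate result [2, Theorem 4.2].

**Theorem 2.** *Let $0<\varepsilon<1$, and let $G=(V,E)$ have maximum degree at most $\Delta$. If every coordinate of $z\in\mathbb C^V$ lies within distance*

$$
\eta=\frac{\varepsilon^2}{8\Delta^2(1+\lambda_c)^2}
$$

*of the interval $[0,(1-\varepsilon)\lambda_c]$, then $Z_G(z)\ne0$.*

Theorem 1 follows by taking $D_\Delta$ to be the union, over $0<\varepsilon<1$, of the open $\eta$-neighbourhoods of these intervals. The union is connected because each neighbourhood is convex and contains $0$.

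### Previous proofs

Earlier proofs construct a complex region that is invariant under the recursion for ratios of partition functions.

- **Peters and Regts [2]** prove contraction in the coordinate $\log(1+y\log(1+x))$ for a tuned value of $y$. They treat $\Delta\in\{3,4\}$, $\Delta\in\{5,6,7\}$ and $\Delta\ge8$ separately, partly numerically. A convexity argument then passes from one variable to several.
- **Liu, Sinclair and Srivastava [3]** and **Shao and Sun [4]** simplify and generalize the passage from real contraction to complex zero-freeness. They take the real contraction from potential-function proofs of correlation decay, such as [5], and extend the potential to a complex neighbourhood.
- **Li and Xie [6]** avoid proving correlation decay first. They construct invariant triangles and trapezoids in logarithmic coordinates by analysing the images of their boundaries.
- **Bencs, Csikvári, Srivastava and Vondrák [7, Sections 3–5]** reduce to trees, relax the recursion to fractional powers, and prove a geometric criterion in terms of curves. They derive Theorem 1 by constructing a suitable curve.

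The shortest routes I know of are those of [3, 4] and [7]. More recent papers prove zero-freeness under other hypotheses, namely bounded connective constant [8] and very strong spatial mixing [9].

### What is new

The contribution is the proof in Section 2. We compare each complex ratio with its value at a nearby real point. The induction hypothesis is that the relative error is at most a constant $\delta$. One step of the recursion can increase this error, but two steps restore the bound, by a single application of AM–GM.

The proof needs no change of coordinates, analytic continuation, plane geometry, reduction to trees, differentiation or compactness. It treats all $\Delta\ge3$ together and needs no separate argument near $0$.

The ingredients have precedents.

- Induction on ratios over induced subgraphs goes back to Shearer [10]; see also [11, 12].
- Comparing complex ratios with real ones inductively is used for colourings in [3], and more recently in [13].
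- The AM–GM inequality of Step 1 appears in Chen and Jiang [14, Section 3.1]. They use it in a two-level recursion to bound sums of influences at real activities.

The observation here is that this inequality directly controls complex relative errors, so it can replace the construction of an invariant region. To my knowledge this proof has not appeared before. It does not rely on any result from the references.

## 2. Proof of Theorem 2

Choose $\lambda\in[0,(1-\varepsilon)\lambda_c]^V$ with $|z_v-\lambda_v|\le\eta$ for all $v$. Put

$$
t=\frac{\varepsilon}{4(1+\lambda_c)},\qquad \delta=\frac t\Delta .
$$

Then $\Delta\eta=2t\delta$ and $\eta\le t\le\frac14$.

**The recursion.** Consider pairs $(H,v)$, where $H$ is an induced subgraph of $G$ and $v$ is a vertex of $H$. Let $v_1,\dots,v_k$ be the neighbours of $v$ in $H$. The *children* of $(H,v)$ are the pairs

$$
\bigl(H-\{v,v_1,\dots,v_{i-1}\},\ v_i\bigr),\qquad 1\le i\le k .
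$$

Every pair has at most $\Delta$ children. A child has at most $d$ children of its own, because the neighbour $v$ of $v_i$ has been deleted.

Attach to $(H,v)$ the ratio $\rho=Z_H/Z_{H-v}$. For any quantity attached to a pair, a subscript $i$ denotes the same quantity for its $i$-th child. Splitting independent sets according to whether they contain $v$ gives

$$
Z_H(x)=Z_{H-v}(x)+x_v\,Z_{H-\{v,v_1,\dots,v_k\}}(x).
$$

If $Z_{H'}(x)\ne0$ for all proper induced subgraphs $H'$ of $H$, we can divide by $Z_{H-v}(x)$ and telescope:

$$
\rho(x)=1+\frac{x_v}{\prod_i\rho_i(x)} .\tag{1}
$$

At $x=\lambda$ all partition functions are positive and all ratios are at least $1$, so (1) gives $1\le\rho(\lambda)\le1+\lambda_c$. Define $p=1-1/\rho(\lambda)\in[0,1)$. Then (1) becomes

$$
p=\lambda_vQ,\qquad\text{where }\ Q=(1-p)\prod_i(1-p_i)\in(0,1].\tag{2}
$$

**Step 1: a real inequality.** *If $k\le d$, then*

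$$
d\,p\sum_i p_i\le1-4t .\tag{3}
$$

Set $p_i=0$ for $k<i\le d$, and let $S=\sum_ip_i$. The $d+1$ numbers

$$
dS-1,\quad d(1-p_1),\quad\dots,\quad d(1-p_d)
$$

have sum $d^2-1$, hence mean $d-1$. Their product is therefore at most $(d-1)^{d+1}$. This is AM–GM if $dS\ge1$, and otherwise the product is negative. Thus

$$
(dS-1)\prod_i(1-p_i)\le\frac1{\lambda_c}.
$$

Multiplying by $\lambda_v(1-p)$ and using (2) gives $(dS-1)p\le(1-\varepsilon)(1-p)$. Hence $dpS\le1-\varepsilon(1-p)$, and (3) follows from $1-p\ge1/(1+\lambda_c)$.

**Step 2: propagation of errors.** *Suppose that $Z_{H'}(z)\neq0$ for all proper induced subgraphs $H'$ of $H$. Define the relative error $\xi$ of $(H,v)$ by $\rho(z)=(1+\xi)\rho(\lambda)$. If $s=\sum_i|\xi_i|\le t$, then*

$$
|\xi|\le\frac{ps+\eta}{1-t}.\tag{4}
$$

Let $W=\prod_i(1+\xi_i)^{-1}$. Multiplying (1) at $x=z$ by $1-p$ gives $1+\xi=1-p+z_vQW$. By (2), this says

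$$
\xi=p\,(W-1)+(z_v-\lambda_v)\,QW .
$$

Expand each factor of $W$ as a geometric series. The moduli of the terms of total degree $m$ sum to at most $s^m$. So $|W-1|\le s/(1-s)$ and $|W|\le1/(1-s)$, which proves (4).

**Step 3: induction.** *For every induced subgraph $H$ of $G$:*

- (a) *$Z_H(z)\ne0$;*
- (b) *every pair $(H,v)$ with at most $d$ children has $|\xi|\le\delta$.*

We use induction on the number of vertices. If $H$ is empty, then $Z_H=1$ and (b) is vacuous.

Otherwise, let $v$ be any vertex of $H$. By induction, $Z_{H'}(z)\ne0$ for all proper induced subgraphs $H'$ of $H$, and all children and grandchildren of $(H,v)$ have errors of modulus at most $\delta$. Since $\Delta\delta=t$, Step 2 applies to $(H,v)$ and to each of its children.

Applied to $(H,v)$, it gives $|\xi|\le(t+\eta)/(1-t)<1$. So $\rho(z)\ne0$, which proves (a).

Applied to the $i$-th child, which has at most $d$ children, it gives

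$$
|\xi_i|\le\frac{p_i\,d\delta+\eta}{1-t}.
$$

Now suppose $k\le d$, and substitute these bounds into (4). By (3) and $(kp+1)\eta\le\Delta\eta=2t\delta$,

$$
|\xi|\ \le\ \frac{\delta\,dp\sum_ip_i+(kp+1)\eta}{(1-t)^2}
\ \le\ \frac{(1-4t)\delta+2t\delta}{(1-t)^2}
\ =\ \frac{1-2t}{(1-t)^2}\,\delta\ \le\ \delta .
$$

This proves (b) and completes the induction. Statement (a) for $H=G$ is Theorem 2. $\qquad\blacksquare$

## 3. Remarks

**Where the threshold comes from.** The value of $\lambda_c$ is forced by AM–GM in Step 1. Equality holds there when every $p_i$ equals $1/d$. This is the fixed point of (2) on the $d$-ary tree at activity $\lambda_c$.

**Optimal dependence on the degree.** Theorem 2 also holds with

$$
\eta=\frac{\varepsilon^2}{1800\,\Delta}.
$$

Indeed, the proof uses only two properties of $\eta$: that $\eta\le t$, and that $(kp+1)\eta\le2t\delta$ for $k\le d$. The number $d\lambda_c=(1+\frac1{d-1})^{d+1}$ equals $8$ for $d=2$ and is at most $9e/4<8$ for $d\ge3$. Since $p\le\lambda_c$ by (2), we get $kp+1\le9$. Also $\lambda_c\le4$, so $t\ge\varepsilon/20$. The new value of $\eta$ therefore satisfies $\eta\le t$ and

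$$
9\eta=\frac{\varepsilon^2}{200\Delta}\le\frac{2t^2}{\Delta}=2t\delta .
$$

For fixed $\varepsilon$, the order $1/\Delta$ is best possible, because $Z_{K_{\Delta+1}}(z)=1+(\Delta+1)z$ vanishes at $-1/(\Delta+1)$. We do not claim that the dependence on $\varepsilon$ is optimal.
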